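\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}
\begin{center}
{\bf\Large On the Harnack inequality for degenerate\\[1mm] time-fractional diffusion equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

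\begin{abstract}
We determine when the intrinsic Harnack inequality holds for bounded nonnegative solutions of $\partial_t^\al(u^q-u_0^q)=\dv\cA(t,x,u,Du)$, $0<\al<1$. Here $\cA$ has $p$-growth and is merely measurable in $(t,x)$, and the diffusion is slow, that is, $m=(p-1)/q>1$. For solutions with zero initial datum the inequality holds, in any space dimension $N$, if and only if $m<1/(1-\al)$. It holds regardless of the initial datum if and only if, in addition, $p>N$. This covers the time-fractional $p$-Laplace and porous medium equations. The upper critical exponent has no counterpart in the classical theory.
\end{abstract}

\section{Introduction and main results}

The Harnack inequality is one of the central results on parabolic equations with rough coefficients. Once the time derivative is replaced by an operator with memory, even its validity is in question. For the linear equation
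\begin{equation}\label{lin}
\partial_t^\al(u-u_0)-\dv\big(A(t,x)Du\big)=0,\qquad 0<\al<1,
\end{equation}
with bounded measurable coefficients, Zacher proved a weak Harnack inequality \cite{Z1} and H\"older continuity \cite{Z2}; see \cite{KRZ} for general kernels. The full Harnack inequality fails if $N\ge2$, even for $A=I$ \cite{DKSZ}. Recently Ryszewska and Zacher \cite{RZ} showed that it holds if $N=1$, for \eqref{lin} and for a large class of memory kernels. Their proof adapts the tail estimates of Kassmann and Weidner \cite{KW}.

This paper deals with the degenerate nonlinear equation
\begin{equation}\label{eq}
\partial_t^\al(u^q-u_0^q)-\dv\cA(t,x,u,Du)=0,\qquad t\in(0,T),\ x\in\Omega,
\end{equation}
whose model is $\cA=|Du|^{p-2}Du$. Here $\Omega\subset\R^N$ is a bounded domain, $g_\al(t)=t_+^{\al-1}/\Gamma(\al)$, and $\partial_t^\al v=\partial_t(g_{1-\al}*v)$, with convolution on the positive half-line.

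For $\al=1$, degenerate equations obey a Harnack inequality whose waiting time depends on the size of the solution. This \emph{intrinsic} inequality is due to DiBenedetto \cite{DB88} for the $p$-Laplace and porous medium equations. For measurable coefficients it is due to DiBenedetto, Gianazza and Vespri \cite{DGV} and Kuusi \cite{Ku}. It holds in all dimensions and however strong the degeneracy is. See \cite{FS} for doubly nonlinear equations and \cite{Pr} for operators that are non-local in space. For $\al<1$, existence, boundedness and decay have been studied in \cite{VZ,WWZ,KK}, among others. To our knowledge, no Harnack inequality is available for a degenerate equation with a fractional time derivative.

We prove such an inequality and find its exact range of validity. Two restrictions appear. The first is $p>N$. It is needed only if the initial datum is arbitrary, and for $p=2$ it becomes the condition $N=1$ of \cite{RZ}. The second is an upper bound on the degeneracy, which is needed even in one dimension and for zero initial datum.

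Our assumptions are the following.
\begin{itemize}
\item[{\bf(H1)}] $0<\al<1$, $p>1$ and $0<q<p-1$.
\item[{\bf(H2)}] $\cA$ is a Carath\'eodory function, and there are $\nu,\Lambda>0$ with
\[
\big(\cA(t,x,u,\xi)\,|\,\xi\big)\ge\nu|\xi|^p,\qquad|\cA(t,x,u,\xi)|\le\Lambda|\xi|^{p-1}.
\]
\item[{\bf(H3)}] $u_0\in L_\infty(\Omega)$ and $u_0\ge0$.
\end{itemize}
We call $N,\al,p,q,\nu,\Lambda$ the \emph{data}. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the data.

By a \emph{weak solution} of \eqref{eq} we mean a bounded nonnegative function $u\in L_p((0,T);W^1_p(\Omega))$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\Big(-\phi_t\,\big[g_{1-\al}*(u^q-u_0^q)\big]+(\cA\,|\,D\phi)\Big)\,dx\,dt=0
\end{equation}
for all $\phi\in C_0^\infty([0,T)\times\Omega)$. Boundedness is used only qualitatively. Point values are taken in the sense
\[
u^*(t,x)=\lim_{\ve\to0}\ \esup_{(t-\ve,t)\times B(x,\ve)}u .
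\]
Thus $u\le u^*$ almost everywhere, and $u^*=u$ if $u$ is continuous. We set
\[
m=\frac{p-1}{q}>1,\qquad\gamma=\frac{\al}{p-1-q},\qquad\tau(\lambda,r)=\big(r^p\lambda^{q+1-p}\big)^{1/\al}=r^{p/\al}\lambda^{-1/\gamma}.
\]
The number $\tau(\lambda,r)$ is the intrinsic time scale of the level $\lambda$ and the radius $r$. The critical condition is
\begin{equation}\label{crit}
m<\frac1{1-\al}.
\end{equation}

\begin{satz}\label{main}
Suppose that {\rm(H1)--(H3)} and \eqref{crit} are satisfied. Then there are constants $\theta,C\ge1$, depending only on the data, with the following property. Let $u$ be a weak solution of \eqref{eq} in $(0,T)\times B(x_0,5r)$. Let $t_0>0$, $0<\lambda\le u^*(t_0,x_0)$ and $\tau_0=\theta\tau(\lambda,r)$, with $t_0+2\tau_0\le T$. Assume that at least one of the following conditions holds:
\begin{itemize}
\item[\rm(i)] $p>N$ and $t_0\ge\tau_0$;
\item[\rm(ii)] $\lambda\ge C\min\big\{U_0,\,(r^pt_0^{-\al}U_0^q)^{1/(p-1)}\big\}$, where $U_0=\|u_0\|_{L_\infty(B(x_0,5r))}$.
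\end{itemize}
Then
\begin{equation}\label{harnack}
\lambda\le C\einf_{(t_0+\tau_0,\,t_0+2\tau_0)\times B(x_0,r)}u .
\end{equation}
\end{satz}

There is no history term in \eqref{harnack}. Condition (i) puts no restriction on the initial datum, and condition (ii) is automatically satisfied if $u_0=0$ in $B(x_0,5r)$. Both restrictions on the exponents are optimal.

\begin{satz}\label{sharp}
Assume {\rm(H1)}, let $\cA=|Du|^{p-2}Du$, and let $\theta,C>0$ be arbitrary. In each of the following cases there are a weak solution $u$ in some cylinder $(0,T)\times B(x_0,5r)$ and a time $t_0\in[\tau_0,T-2\tau_0]$ for which \eqref{harnack} is false with $\lambda=u^*(t_0,x_0)>0$.
\begin{itemize}
\item[\rm(a)] $m\ge1/(1-\al)$ and $N\ge1$. Here $u$ can be taken continuous, with $u_0=0$.
\item[\rm(b)] $p\le N$.
\end{itemize}
\end{satz}

For the two standard examples the theorems say the following.
\begin{itemize}
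\item Consider $\partial_t^\al(u-u_0)=\Delta_pu$ with $p>2$. The intrinsic Harnack inequality holds for all initial data if and only if
\[
N<p<\frac{2-\al}{1-\al}.
\]
For zero initial datum it holds if and only if $p<(2-\al)/(1-\al)$.
\item Consider $\partial_t^\al(v-v_0)=\Delta v^m$ with $m>1$, that is, $p=2$, $q=1/m$ and $u=v^m$. The inequality holds for zero initial datum if and only if $m<1/(1-\al)$. It holds for all initial data if and only if moreover $N=1$.
\end{itemize}

\begin{remark}
Condition \eqref{crit} compares two decay rates. A short pulse leaves behind a memory of order at most $t^{\al-1}$ in $u^q$, whereas an intrinsic Harnack inequality forces $u^q\ge c\,t^{-q\gamma}$. Condition \eqref{crit} is equivalent to
\begin{equation}\label{beta}
\beta:=q\gamma=\frac{\al}{m-1}>1-\al .
\end{equation}
It disappears in the limit $\al\to1$. The range $m\le1$ and more general memory kernels are not treated here.
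\end{remark}

The proof has two parts. The first is an expansion of positivity. Its outline, with an exponential change of the time variable followed by a shrinking argument, is taken from \cite{DGV}. Two new steps are needed in the presence of memory, and both use \eqref{crit}. One is a measure estimate with a truncation level that moves like $t^{\al-1}$. The other turns the transformed derivative into an autonomous non-local operator with bounded memory.

The second part controls the history. As in \cite{KW,RZ}, the term that is harmful for subsolutions is helpful for supersolutions. This bounds the spatial mean of the history, which suffices if $p>N$. For $p\le N$ we bound its supremum by applying the Harnack inequality itself at earlier times and higher levels. This leads to a downward induction on the level, which refines the classical point selection argument (cf.\ \cite{DB88,DGV}).

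Section 2 contains preliminary material. Section 3 provides the estimates for sub- and supersolutions, and Section 4 the expansion of positivity. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in Section 6.

\section{Preliminaries}

We write $B_r=B(0,r)$, $\tau(\lambda)=\tau(\lambda,1)$, $p'=p/(p-1)$ and $v=u^q$. The space $W^{-1}_{p'}$ is the dual of $\mathring W^1_p$.

\subsection{Iterations and embeddings}

The following facts are standard; most of them can be found in \cite[Chapter I]{DB93}. Suppose that $0\le Y_{n+1}\le C^{n+1}Y_n^{1+\epsilon}$ with $\epsilon>0$. If $Y_0$ is small enough in terms of $C$ and $\epsilon$, then $Y_n\to0$.

For $\varphi\in\mathring W^1_p(B_R)$ and $S=\{\varphi\ne0\}$ we have
\begin{equation}\label{sob}
\|\varphi\|_p\le C|S|^{1/N}\|D\varphi\|_p,\qquad\text{and}\quad\|\varphi\|_\infty\le C|S|^{1/N-1/p}\|D\varphi\|_p\ \text{ if }p>N .
\end{equation}
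For $\varphi\in W^1_1(B_3)$ and $k<l$, De Giorgi's inequality reads
\begin{equation}\label{iso}
(l-k)\,|\{\varphi<k\}|\,|\{\varphi\ge l\}|\le C\int_{\{k<\varphi<l\}}|D\varphi|\,dx .
\end{equation}
Finally, on a bounded interval $I$,
\begin{equation}\label{frac}
H^{\al/2}_2(I)\hookrightarrow L_{2\kappa}(I),\qquad\kappa=\frac1{1-\al}>1 .
\end{equation}

\subsection{Regularised weak formulation and scaling}

We extend $u$ by $u(t)=u_0$ for $t\le0$. Put $J(\xi)=\al\xi^{-1-\al}/\Gamma(1-\al)$, so that $\int_\xi^\infty J=g_{1-\al}(\xi)$. The truncated Marchaud derivative is
\[
\cD_\ve\varphi(t)=\int_\ve^\infty\big(\varphi(t)-\varphi(t-\xi)\big)J(\xi)\,d\xi .
\]
A direct computation (see \cite[\S6]{SKM}) gives $\cD_\ve g_\al=h_\ve$, where $h_\ve(t)=\ve^{-1}h(t/\ve)$ and
\[
h(t)=\frac{\sin\pi\al}{\pi}\,\frac{t_+^\al-(t-1)_+^\al}{t}.
\]
This function has integral one, and $0\le h(t)\le C\min\{t^{\al-1},t^{\al-2}\}$ for $t>0$. Hence, for locally integrable $F$ vanishing on $(-\infty,0)$,
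\begin{equation}\label{inv}
\cD_\ve(g_\al*F)=g_\al*\cD_\ve F=h_\ve*F .
\end{equation}

\begin{lemma}\label{reg}
Let $u$ be a weak solution. Then $\cD_\ve v(t)\to\dv\cA(t)$ in $W^{-1}_{p'}(\Omega)$ as $\ve\to0$, for a.a.\ $t\in(0,T)$. Moreover, $\sup_{\ve>0}\|\cD_\ve v(\cdot)\|_{W^{-1}_{p'}}\in L_{p'}(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $g_{1-\al}*(v-u_0^q)=1*\dv\cA$. Convolving with $g_\al$ and differentiating, we get $v-u_0^q=g_\al*\dv\cA$. By \eqref{inv}, $\cD_\ve v(t)=(h_\ve*\dv\cA)(t)$ for a.a.\ $t$ and all $\ve$. Since $h$ has a decreasing integrable majorant, the right-hand side converges at Lebesgue points and is dominated by the maximal function of $\|\dv\cA\|_{W^{-1}_{p'}}$.
\end{proof}

In particular, we may test with any function in $L_p((0,T);\mathring W^1_p(\Omega))$, and the parameter $\ve$ may depend on $t$.

The conclusion of Lemma \ref{reg} and the bounds in (H2) are preserved under
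\begin{equation}\label{scale}
u\mapsto\lambda^{-1}u\big(a+\tau(\lambda,\rho)t,\ x_1+\rho x\big).
\end{equation}
After such a change of variables, we call $u$ a \emph{solution in} $I\times B$ if it is bounded and nonnegative on $(-\infty,\sup I)\times B$, belongs to $L_p(I;W^1_p(B))$, and satisfies the conclusion of Lemma \ref{reg} on $I$.

\subsection{Kernels with bounded memory}

Let $\cJ\ge0$ be a kernel that vanishes on $(\Xi,\infty)$ for some $\Xi\ge1$, and suppose that
\begin{equation}\label{kernel}
\cJ(\xi)\ge c\,\xi^{-1-\al}\ \text{ on }(0,1),\qquad\int_0^\Xi\xi\cJ(\xi)\,d\xi\le C .
\end{equation}
Only two such kernels will occur, and both depend only on the data. Define $\cL_\ve$ in the same way as $\cD_\ve$, with $\cJ$ in place of $J$.

Let $I=(a,a')$ and $d>0$. Let $w\ge0$ be bounded on $(a-\Xi,a')\times B$ and belong to $L_p(I;W^1_p(B))$. Let $\cA$ be a vector field with $(\cA|Dw)\ge\nu|Dw|^p$ and $|\cA|\le\Lambda|Dw|^{p-1}$, and let $f$ be bounded. We call $w$ a \emph{subsolution} (upper signs) or \emph{supersolution} (lower signs) of
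\begin{equation}\label{Leq}
\cL w^q=d\,\dv\cA+f\quad\text{in }I\times B
\end{equation}
if, for all bounded nonnegative $\phi\in L_p(I;\mathring W^1_p(B))$,
\[
\limsup_{\ve\to0}\ \pm\iint\phi\,\cL_\ve w^q\le\pm\iint\big(f\phi-d\,(\cA|D\phi)\big).
\]
The first of our two kernels is $\cJ=J\one_{(0,1)}$. With this kernel, a solution $u$ is both a sub- and a supersolution of \eqref{Leq}, where
\begin{equation}\label{hist}
d=1,\qquad f=H-g_{1-\al}(1)v,\qquad H(t,x)=\int_{-\infty}^{t-1}v(s,x)J(t-s)\,ds .
\end{equation}

\section{Estimates for sub- and supersolutions}

Condition \eqref{crit} is not needed in this section. The convexity inequality in the next proof is a form of the fundamental identity used in \cite{Z1,Z2,RZ}; compare also \cite{ACV}.

\begin{lemma}\label{energy}
Let $w$ be a sub- or supersolution of \eqref{Leq} in $(a,a')\times B_R$, $R\le4$. For subsolutions assume that $w\le\bar K$ on $(a-\Xi,a')\times B_R$, and let the constants depend also on $\bar K$. For $k\in[\frac12,2]$ put
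\[
z=(w-k)_\pm,\qquad\hat z=\min\{z,\tfrac14\},\qquad E=\{z>0\}\cap\big((a,a')\times B_R\big).
\]
Let $0<\rho<R$, and let $0\le\psi\le1$ vanish on $\partial B_R$, with $\psi=1$ on $B_{R-\rho}$ and $|D\psi|\le1/\rho$. Let $\ell>0$ and $\chi(t)=\min\{1,(t-a-\ell)_+/\ell\}$. Then for $t^*\in[a+2\ell+\frac12,a']$,
\begin{multline}\label{en}
c\,\Big\|\int_{B_{R-\rho}}\hat z^2\,dx\Big\|_{L_\kappa(t^*-\frac12,t^*)}+c\,d\int_a^{t^*}\!\!\chi\int|D(\psi z)|^p\,dx\,dt\\
\le C\Big(\frac d{\rho^p}+\frac1\ell\Big)|E|\pm\int_a^{t^*}\!\!\chi\int\psi^pfz\,dx\,dt .
\end{multline}
\end{lemma}

\begin{proof}
We test with $\phi=\chi\one_{\{t<t^*\}}\psi^pz$. Young's inequality gives
\[
\pm\big(\cA\,|\,D(\psi^pz)\big)\ge c|D(\psi z)|^p-C\rho^{-p}\one_E .
\]
To treat the time term, put $G(w)=\pm\int_k^w(y-k)_\pm\,d(y^q)$. Then $c\hat z^2\le G(w)\le C\one_{\{z>0\}}$. If a prime denotes evaluation at time $t-\xi$, then
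\begin{equation}\label{convex}
\pm z(w^q-w'^q)-G(w)+G(w')=\pm\int_w^{w'}\big((y-k)_\pm-z\big)\,d(y^q)\ge c|\hat z-\hat z'|^2 .
\end{equation}
The last inequality holds because $\pm(y-k)_\pm$ is nondecreasing in $y$, and $\min\{(y-k)_\pm,\frac14\}$ varies only for $y\in[\frac14,\frac94]$.

For $\xi>\ell$ we only use $\pm z(w^q-w'^q)\ge-C\one_E$ and $\int_\ell^\infty\cJ\le C/\ell$. For $\xi<\ell$ we use \eqref{convex}. With $\cG(t)=\int\psi^pG(w)\,dx$ we have
\begin{align*}
\int_a^{t^*}\!\chi(t)\big(\cG(t)-\cG(t-\xi)\big)dt
&=\int_{t^*-\xi}^{t^*}\chi\cG\,dt-\int_a^{t^*-\xi}\!\big(\chi(t+\xi)-\chi(t)\big)\cG(t)\,dt\\
&\ge\int_{t^*-\xi}^{t^*}\chi\cG\,dt-\frac{C\xi}{\ell}|E| .
\end{align*}
We integrate against $\cJ(\xi)\,d\xi$ and let $\ve\to0$. It follows that the right-hand side of \eqref{en} bounds a positive multiple of the sum of the gradient term and of
\[
\int_0^\ell\cJ(\xi)\Big(\int_{t^*-\xi}^{t^*}\chi\cG\,dt+\int_a^{t^*}\!\!\chi\int\psi^p|\hat z-\hat z'|^2\,dx\,dt\Big)d\xi .
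\]
If $\ell\ge1$, this expression controls the squared norm of $\hat z$ in $H^{\al/2}_2((t^*-\frac12,t^*);L_2(B_{R-\rho}))$, by \eqref{kernel}. If $\ell<1$, the missing parts of that norm are the $L_2$ part and the increments with $\xi>\ell$, and these are at most $C|E|/\ell$. Now apply \eqref{frac} to $t\mapsto\|\hat z(t)\|_{L_2(B_{R-\rho})}$.
\end{proof}

It is important that the threshold in part (a) below does not depend on $L$.

\begin{lemma}\label{dg}
Let $L\ge1$, $d=1/L$, $Q=(-2L,0)\times B_3$ and $Q'=(-L,0)\times B_2$.
\begin{itemize}
\item[\rm(a)] There is $\sigma_*>0$, depending only on the data, such that the following holds. If $w$ is a supersolution of \eqref{Leq} in $Q$ with $f=0$, and $|\{w<1\}\cap Q|\le\sigma_*|Q|$, then $w\ge\frac12$ a.e.\ in $Q'$.
\item[\rm(b)] Let $L=\Xi=1$, and let $w$ be a subsolution of \eqref{Leq} in $Q$ with $w\le\bar K$ on $(-3,0)\times B_3$. Assume either that $|f|\le\bar K$, or that $p>N$ and $\|f(t)\|_{L_1(B_3)}\le\bar K$ for all $t$. There is $\sigma^*>0$, depending only on the data and $\bar K$, such that $|\{w>1\}\cap Q|\le\sigma^*|Q|$ implies $w\le\frac32$ a.e.\ in $Q'$.
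\end{itemize}
\end{lemma}

\begin{proof}
Put $k_n=1\pm\frac12(1-2^{-n})$, $z_n=(w-k_n)_\pm$, $I_n=(-L-2^{-n}L,0)$ and $R_n=2+2^{-n}$. Let $\vartheta=\min\{1,p'(\frac1N-\frac1p)\}$ if $p>N$, and $\vartheta=1$ otherwise. Define
\[
E_n(t)=\{x\in B_{R_n}:z_n(t,x)>0\},\qquad Y_n=\frac1L\int_{I_n}|E_n(t)|^\vartheta\,dt .
\]
We apply Lemma \ref{energy} on $I_n\times B_{R_n}$, with $\rho=2^{-n-1}$, $\ell=2^{-n-2}L$ and a cut-off function $\psi_n$. If $|f|\le\bar K$, the source term is at most $CY_n$. In the other case, \eqref{sob} and Young's inequality give, for any $\epsilon>0$,
\[
\int\psi_n^pfz_n\,dx\le\bar K\|\psi_nz_n\|_\infty\le\epsilon\|D(\psi_nz_n)\|_p^p+C_\epsilon|E_n(t)|^\vartheta,
\]
and the first term can be absorbed. Note that $\hat z_n\ge2^{-n-2}$ on $E_{n+1}(t)$. Hence, for every interval $I\subset I_{n+1}$ of length $\frac12$,
\begin{equation}\label{dg1}
\big\|\,|E_{n+1}(\cdot)|\,\big\|_{L_\kappa(I)}+\frac1L\int_{I_{n+1}}\!\int|D(\psi_nz_n)|^p\,dx\,dt\le C^{n+1}Y_n .
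\end{equation}
Let $\delta>0$. Covering $I_{n+1}$ by at most $5L$ such intervals, we obtain
\[
\frac1L\big|\{t\in I_{n+1}:|E_{n+1}(t)|>\delta\}\big|\le5\big(C^{n+1}Y_n/\delta\big)^\kappa .
\]
Now let $t$ be a time with $|E_{n+1}(t)|\le\delta$. The function $\psi_{n+1}z_{n+1}$ vanishes outside $E_{n+1}(t)$ and is at least $2^{-n-3}$ on $E_{n+2}(t)$. By \eqref{sob},
\[
|E_{n+2}(t)|^\vartheta\le C^{n+1}\delta^{\epsilon_1}\int|D(\psi_{n+1}z_{n+1})|^p\,dx ,
\]
where $\epsilon_1=p/N$ if $p\le N$ and $\epsilon_1=p/N-1$ if $p>N$. Using \eqref{dg1} for $n+1$ and $Y_{n+1}\le Y_n$, we arrive at
\[
Y_{n+2}\le C^{n+1}\big(\delta^{\epsilon_1}Y_n+\delta^{-\kappa}Y_n^\kappa\big).
\]
The choice $\delta=Y_n^{(\kappa-1)/(\kappa+\epsilon_1)}$ gives $Y_{n+2}\le C^{n+1}Y_n^{1+\epsilon_2}$ with $\epsilon_2>0$. By Jensen's inequality, $Y_0$ is small if $\sigma_*$, respectively $\sigma^*$, is small. Hence $Y_n\to0$.
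\end{proof}

\begin{remark}\label{cross}
Suppose in (b) that $w\le1$ for $t\le t'$. Then all test functions in the proof vanish for $t\le t'$, so the subsolution property is needed only for $t>t'$.
\end{remark}

The next lemma shows that a large history produces positivity.

\begin{lemma}\label{memory}
There are $\sigma_0\in(0,1)$ and $C_0$, depending only on the data, with the following property. Let $u$ be a solution in $(2,4)\times B_2$, and put
\[
\cT(x)=\int_{-\infty}^1v(t,x)(2-t)^{-1-\al}\,dt .
\]
Assume either that $\einf_{B_1}\cT\ge C_0$, or that $p>N$ and $\int_{B_1}\cT\,dx\ge C_0$. Then
\[
\big|\{u\ge1\}\cap\big((3,4)\times B_1\big)\big|\ge\sigma_0|B_1| .
\]
\end{lemma}

\begin{proof}
The function $H$ from \eqref{hist} satisfies $H\ge c\cT$ for $t\in(2,4)$. We apply Lemma \ref{energy} to $z=(2-u)_+$, with $\ell=\frac12$ and $t^*=4$, and get
\[
\int_3^4\!\!\int_{B_1}\big(|Dz|^p+\cT z\big)\,dx\,dt\le C_1 .
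\]
In the first case, the set $\{u<1\}=\{z>1\}$ has measure at most $C_1/C_0$ in $(3,4)\times B_1$, which proves the claim for large $C_0$.

In the second case, the inner integral is at most $2C_1$ for a set of times of measure at least $\frac12$. At such a time $\inf_{B_1}z\le2C_1/C_0\le\frac12$, if $C_0$ is large. By Morrey's inequality, $z\le1$ on a subset of $B_1$ of measure at least $c$.
\end{proof}

\section{Expansion of positivity}

We say that a weak solution $u$ is \emph{$\sigma$-dense at level $\lambda$ in $(a,B(x_1,\rho))$} if $a\ge0$ and, with $\tau=\tau(\lambda,\rho)$,
\[
\big|\{(t,x)\in(a,a+\tau)\times B(x_1,\rho):\ t<T,\ u(t,x)\ge\lambda\}\big|\ge\sigma\tau|B_\rho| .
\]

\begin{satz}\label{expansion}
Suppose that {\rm(H1)--(H3)} and \eqref{crit} are satisfied. There is $\eta\in(0,1)$, depending only on the data, and for every $\sigma\in(0,1]$ there is $\Theta(\sigma)\ge1$, depending only on the data and $\sigma$, such that the following holds. If a weak solution $u$ in $(0,T)\times B(x_1,4\rho)$ is $\sigma$-dense at level $\lambda$ in $(a,B(x_1,\rho))$, then
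\[
u(t,x)\ge\eta\Big(\frac{\rho^{p/\al}}{t-a}\Big)^\gamma\quad\text{for a.a. }(t,x)\in\big(a+\Theta(\sigma)\tau(\lambda,\rho),\,T\big)\times B(x_1,2\rho).
\]
\end{satz}

By \eqref{scale} we may assume that $a=0$, $x_1=0$ and $\lambda=\rho=1$, and that $u$ is a solution in $(0,T)\times B_4$. We first show that positivity persists in measure at the level $t^{-\gamma}$.

\begin{lemma}\label{persist}
Let $\sigma,\sigma'\in(0,1]$. Suppose that $|\{u(t)\ge1\}\cap B_1|\ge\sigma|B_1|$ for all $t$ in a set $S\subset(0,1)$ with $|S|\ge\sigma'$. Then there are $\ve_0=\ve_0(\sigma)\in(0,1)$ and $t_*=t_*(\sigma,\sigma')\ge4$, which otherwise depend only on the data, such that
\[
\big|\{u(t)\ge\ve_0t^{-\gamma}\}\cap B_2\big|\ge\ve_0\quad\text{for a.a. }t\in(t_*,T).
\]
\end{lemma}

\begin{proof}
Let $t_1\ge4$. For $\delta\in(0,\frac13)$, to be chosen, put
\[
y_1=\delta|S|t_1^{\al-1},\qquad y=y_1+\delta\,g_\al*\one_S,\qquad k=y^{1/q}.
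\]
Then $y_1\le y\le3\delta\le1$ on $\R$, and $y(t)\le Cy_1(t/t_1)^{\al-1}$ on $(2,2t_1)$. By \eqref{inv}, $\cD_\ve y\to\delta\one_S$ boundedly and almost everywhere.

Let $\Psi(W)=\int_0^W(1-s^{1/q})_+\,ds$. Take $\psi\in C_0^1(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and set
\[
W=v/y,\qquad\cN(t)=\int\psi^p\,y\,\Psi(W)\,dx\ge0 .
\]
The function $(v,y)\mapsto y\Psi(v/y)$ is concave. Therefore
\begin{equation}\label{concave}
\cD_\ve\cN\ge\int\psi^p\Psi'(W)\,\cD_\ve v\,dx+\cD_\ve y\int\psi^p\big(\Psi(W)-W\Psi'(W)\big)\,dx .
\end{equation}
The right-hand side converges in $L_1(0,T)$ by Lemma \ref{reg}. Since $\Psi'(W)=(1-u/k)_+$, the limit of its first term is at least
\[
\frac1k\int_{\{u<k\}}\big(\nu\psi^p|Du|^p-p\Lambda k\psi^{p-1}|Du|^{p-1}|D\psi|\big)\,dx\ge-Ck^{p-1}=-Cy^m .
\]
Moreover, $\Psi(W)-W\Psi'(W)$ is nonnegative and equals $1/(q+1)$ where $u\ge1$. So the limit of the second term is at least $c\sigma\delta\one_S$.

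For $t>0$, replacing $\cN$ by $\cN\one_{\{t>0\}}$ increases the left-hand side of \eqref{concave}. We convolve with $g_\al$, use \eqref{inv} and let $\ve\to0$. This gives
\[
\cN\ge c\sigma\delta\,g_\al*\one_S-C\,g_\al*y^m\quad\text{a.e. in }(0,T).
\]
Let $t\in(t_1,2t_1)$. Then $\delta\,g_\al*\one_S(t)\ge cy_1$. By \eqref{crit}, the function $s^{-m(1-\al)}$ is integrable near zero, and hence
\[
g_\al*y^m(t)\le C\delta^mt_1^{\al-1}+Cy_1^mt_1^\al .
\]
Consequently,
\[
\cN(t)\ge y_1\big(c\sigma-C\delta^{m-1}/\sigma'-Cy_1^{m-1}t_1^\al\big).
\]
We choose $\delta$ such that $y_1^{m-1}t_1^\al=c_1\sigma$, with a small constant $c_1>0$. Then $y_1=(c_1\sigma)^{1/(m-1)}t_1^{-\beta}$ and $\delta\le Ct_1^{1-\al-\beta}/\sigma'$. By \eqref{beta}, $\delta\to0$ as $t_1\to\infty$. Thus $\cN\ge c\sigma y_1$ a.e.\ on $(t_1,2t_1)\cap(0,T)$ whenever $t_1\ge t_*(\sigma,\sigma')$.

On this interval $y\Psi(W)\le\min\{v,Cy_1\}$. It follows that $|\{v(t)\ge c\sigma y_1\}\cap B_2|\ge c\sigma$, with a smaller constant $c$. Since $\beta=q\gamma$, the lemma is proved.
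\end{proof}

Next we pass to logarithmic time. This produces our second kernel.

\begin{lemma}\label{logtime}
There is $\Xi\ge1$, depending only on the data, such that $w(s,x)=e^{\gamma s}u(e^s,x)$ is a supersolution of \eqref{Leq} in $(0,\log T)\times B_4$, with $d=1$, $f=0$ and
\[
\cJ(\xi)=e^{(\beta-1)\xi}J(1-e^{-\xi})\one_{(0,\Xi)}(\xi).
\]
\end{lemma}

\begin{proof}
The kernel satisfies \eqref{kernel}. Let $t=e^s$ and $\ve'=t(1-e^{-\ve})$. In $\cD_{\ve'}v(t)$ we discard the nonnegative values of $v$ at times before $te^{-\Xi}$, and write the remaining times as $te^{-\xi}$. Since $w^q=t^\beta v$, we obtain
\[
t^{\al+\beta}\,\cD_{\ve'}v(t)\le\cL_\ve w^q(s)+c_{\ve,\Xi}\,w^q(s),
\]
where
\[
c_{\ve,\Xi}=g_{1-\al}(1-e^{-\Xi})-\int_{e^{-\Xi}}^{e^{-\ve}}(\zeta^{-\beta}-1)J(1-\zeta)\,d\zeta .
\]
The function $(\zeta^{\al-1}-1)(1-\zeta)^{-1-\al}$ has the primitive $(\zeta^\al-1)/(\al(1-\zeta)^\al)$. Hence
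\[
\int_0^1(\zeta^{\al-1}-1)J(1-\zeta)\,d\zeta=g_{1-\al}(1).
\]
By \eqref{beta}, we can therefore fix $\Xi$ so large that $c_{\ve,\Xi}\le0$ for all small $\ve$. Finally, $\al+\beta=(p-1)\gamma$, so the field $t^{\al+\beta}\cA$ satisfies the structure conditions with respect to $Dw$. The claim follows from Lemma \ref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Assume first the hypothesis of Lemma \ref{persist}, and let $w$ be as in Lemma \ref{logtime}. For an integer $n$, to be chosen, put
\[
k_i=2^{-i}\ve_0\quad(0\le i\le n),\qquad L=k_n^{q+1-p}\ge1 .
\]
Let $\log t_*+4L\le s_1\le\log T$, and set $Q=(s_1-2L,s_1)\times B_3$ and $E_i=\{w<k_i\}\cap Q$.

The function $w/k_i$ is a supersolution with $d=k_i^{p-1-q}\ge1/L$. We apply Lemma \ref{energy} on $(s_1-4L,s_1)\times B_4$, with $k=\rho=1$ and $\ell=L$, and find
\[
\iint_{E_i}|Dw|^p\le Ck_i^pL .
\]
By Lemma \ref{persist}, $|\{w(s)\ge k_i\}\cap B_3|\ge\ve_0$ for a.a.\ $s\in(s_1-2L,s_1)$. So \eqref{iso} and H\"older's inequality give
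\[
|E_n|\le|E_{i+1}|\le C\ve_0^{-1}L^{1/p}|E_i\setminus E_{i+1}|^{1/p'},\qquad0\le i<n .
\]
Raising this to the power $p'$ and summing over $i$, we get $|E_n|\le C\ve_0^{-1}n^{-1/p'}|Q|$. We fix $n=n(\sigma)$ such that $|E_n|\le\sigma_*|Q|$. Lemma \ref{dg}(a), applied to $w/k_n$, yields $w\ge k_n/2$ on $(s_1-L,s_1)\times B_2$. Since $s_1$ was arbitrary,
\begin{equation}\label{pre}
u\ge\bar\eta(\sigma)\,t^{-\gamma}\quad\text{a.e. in }\big(\bar\Theta(\sigma,\sigma'),T\big)\times B_2,
\end{equation}
where $\bar\eta(\sigma)=k_n/2$ does not depend on $\sigma'$, and $\bar\Theta=t_*e^{4L}$.

Now let $u$ be $\sigma$-dense. Then the hypothesis of Lemma \ref{persist} holds with $(\frac\sigma2,\frac\sigma2)$ in place of $(\sigma,\sigma')$. Put $t_2=\bar\Theta(\frac\sigma2,\frac\sigma2)$. We may assume that $T\ge2t_2$, since we will have $\Theta(\sigma)\ge2t_2$. By \eqref{pre}, $u\ge\mu$ on $(t_2,2t_2)\times B_1$ with $\mu=\bar\eta(\frac\sigma2)(2t_2)^{-\gamma}$, and $\tau(\mu)\ge2t_2$.

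We rescale by \eqref{scale} with the level $\mu$ and apply \eqref{pre} once more, now with the parameters $1$ and $t_2/\tau(\mu)$. The bound $u\ge\bar\eta(1)t^{-\gamma}$ is invariant under this scaling. The theorem follows with $\eta=\bar\eta(1)$ and $\Theta(\sigma)=\tau(\mu)\bar\Theta(1,t_2/\tau(\mu))$.
\end{proof}

\begin{remark}\label{double}
In the situation of Theorem \ref{expansion}, put $\Theta=\Theta(\sigma)$, $\tau=\tau(\lambda,\rho)$ and $\lambda'=\eta(2\Theta)^{-\gamma}\lambda$. Suppose that $a+\tau(\lambda',2\rho)\le T$. Then $u\ge\lambda'$ on $(a+\Theta\tau,a+2\Theta\tau)\times B(x_1,2\rho)$, and
\[
\frac{\Theta\tau}{\tau(\lambda',2\rho)}=2^{-1-p/\al}\eta^{1/\gamma}.
\]
From now on we take the constant $\sigma_0$ of Lemma \ref{memory} smaller than this number. Then $u$ is $\sigma_0$-dense at level $\lambda'$ in $(a,B(x_1,2\rho))$.
\end{remark}

\section{Proof of the Harnack inequality}

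We may assume that $x_0=0$ and $r=1$. Put $r_n=1-2^{-n-1}$, $\rho_n=r_{n+1}-r_n=2^{-n-2}$, and
\begin{gather*}
\Theta_0=3+\Theta(\sigma_0),\qquad\eta_1=\eta(2\Theta_0+2)^{-\gamma},\\
b=\max\{\eta^{-1}(2\Theta(\sigma_0))^\gamma,\,2^{N/q}\},\qquad K=\max\{(2\Theta_0)^\gamma,\,2^{1/q}\}.
\end{gather*}
A further constant $M_*\ge2$, depending only on the data, will be fixed in Step 5. Let
\[
\lambda_0=\frac{\lambda}{2M_*},\qquad\theta=3\Theta_0(2M_*)^{1/\gamma},\qquad\text{so that}\quad\tau_0=3\Theta_0\tau(\lambda_0).
\]

Let $s\in(0,t_0]$ and $\mu\ge\lambda_0$. We call the pair $(s,\mu)$ \emph{admissible} if
\begin{align*}
s&\ge2\tau(\mu)&&\text{in case (i)},\\
U_0^q&\le\max\{\mu^q,\ \mu^{p-1}s^\al\}&&\text{in case (ii)}.
\end{align*}
The pair $(t_0,\lambda_0)$ is admissible, provided that the constant in (ii) is at least $2M_*$. We denote by $\cE(s,\mu)$ the statement
\[
u(t,x)\ge\eta\big(t-s+2\tau(\mu)\big)^{-\gamma}\quad\text{for a.a. }(t,x)\in\big(s+\Theta_0\tau(\mu),T\big)\times B_1 .
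\]
It implies that
\begin{equation}\label{window}
u\ge\eta_1\mu\quad\text{a.e. in }\big(s+\Theta_0\tau(\mu),\,s+2\Theta_0\tau(\mu)\big)\times B_1 .
\end{equation}
We shall prove the following assertion for every $\mu\ge\lambda_0$.
\begin{quote}
$P(\mu)$: If $(s,\mu)$ is admissible and $u^*(s,x)>M_*b^n\mu$ for some $n\ge0$ and some $x\in B_{r_n}$, then $\cE(s,\mu)$ holds.
\end{quote}
Since $u^*(t_0,0)>M_*\lambda_0$, the assertion $P(\lambda_0)$ gives $\cE(t_0,\lambda_0)$. Hence $u\ge\eta(6\Theta_0+2)^{-\gamma}\lambda_0$ on $(t_0+\tau_0,t_0+2\tau_0)\times B_1$, which is \eqref{harnack}.

The assertion $P(\mu)$ is vacuously true for $\mu\ge\|u\|_\infty$. It therefore suffices to prove $P(\mu)$ under the assumption that $P(\mu')$ holds for all $\mu'\ge K\mu$. All the notions above are invariant under \eqref{scale} with $a=0$, $x_1=0$ and $\rho=1$. So we may assume that the level in question is $1$, and then $T\ge s+3\Theta_0$.

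Thus let $(s,1)$ be admissible, $x\in B_{r_n}$ and $u^*(s,x)>M:=M_*b^n$. Suppose that $\cE(s,1)$ is false. We write
\[
\overline u(t)=\esup_{B_{r_{n+1}}}u(t,\cdot),\qquad\underline u(t)=\einf_{B_1}u(t,\cdot),\qquad\omega(t)=(s+2-t)^{-1-\al}.
\]
Since $u\le u^*$ a.e., the induction hypothesis gives, for a.a.\ $t\in(0,s]$ and all $\mu\ge K$,
\begin{equation}\label{IH}
(t,\mu)\text{ admissible},\quad\overline u(t)>bM\mu\quad\Longrightarrow\quad\cE(t,\mu).
\end{equation}
In Steps 1--4 the constants do not depend on $M_*$ or $n$.

\medskip\noindent{\em Step 1. Consequences of Lemma \ref{memory}.}
If $u$ were $\sigma_0$-dense at level $1$ in $(s+3,B_1)$, then Theorem \ref{expansion} would give $\cE(s,1)$. Hence Lemma \ref{memory}, translated in time by $s$, shows that
\begin{equation}\label{s1}
\int_{-\infty}^{s+1}\underline u^q\,\omega\,dt\le C_0,\qquad\text{and}\quad\int_{B_1}\int_{-\infty}^{s+1}v\,\omega\,dt\,dx\le C_0\ \text{ if }p>N .
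\end{equation}

\medskip\noindent{\em Step 2. The recent past.}
We claim that
\begin{equation}\label{s2}
\overline u\le bKM\quad\text{a.e. in }(s-1,s).
\end{equation}
Let $t\in(s-1,s)$ and $t>0$. Then $(t,K)$ is admissible. In case (i) this holds because $t\ge1\ge2\tau(K)$. In case (ii) it holds because
\[
U_0^q\le\max\{1,s^\al\}\le2\max\{1,t^\al\}\quad\text{and}\quad K^{p-1}\ge K^q\ge2 .
\]
Moreover, $\cE(t,K)$ implies $\cE(s,1)$, since $s-t+2\tau(K)\le2$. So \eqref{IH} yields \eqref{s2} for positive times. Times $t\le0$ occur only if $s<1$. In that event we are in case (ii), and $\overline u(t)\le U_0\le1$.

\medskip\noindent{\em Step 3. The whole past, in case {\rm(ii)}.}
We claim that
\begin{equation}\label{s3}
\int_{-\infty}^s\overline u^q\,\omega\,dt\le CM^q .
\end{equation}
Let $\mu_0(t)=K$ for $t>s/2$, and $\mu_0(t)=\max\{K,U_0\}$ for $t\le s/2$. As in Step 2, $(t,\mu)$ is admissible whenever $0<t\le s$ and $\mu\ge\mu_0(t)$. For $\mu\ge K$ consider the set
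\[
S_\mu=\{t<s:\ \mu\ge\mu_0(t),\ \overline u(t)>bM\mu\}.
\]
It is contained in $(0,s)$, because $\overline u(t)\le U_0\le\mu_0(t)$ for $t\le0$.

By \eqref{IH} and \eqref{window}, for a.a.\ $t\in S_\mu$ we have $\underline u\ge\eta_1\mu$ a.e.\ on the open interval $(t+\Theta_0\tau(\mu),t+2\Theta_0\tau(\mu))$. The union of these intervals is the union of countably many of them, and $2\Theta_0\tau(\mu)\le1$. Hence, up to a null set,
\[
S_\mu+\tfrac32\Theta_0\tau(\mu)\subset\{t<s+1:\ \underline u(t)\ge\eta_1\mu\}.
\]
Since $\omega$ is increasing, it follows that
\[
\int_{S_\mu}\omega\,dt\le\int_{\{t<s+1,\ \underline u\ge\eta_1\mu\}}\omega\,dt .
\]
We multiply by $q\mu^{q-1}$, integrate over $\mu\ge K$ and use \eqref{s1}. The result is
\[
\int_{-\infty}^s\Big(\Big(\frac{\overline u}{bM}\Big)^q-\mu_0^q\Big)_+\omega\,dt\le\eta_1^{-q}C_0 .
\]
Finally, by admissibility of $(s,1)$,
\[
\int_{-\infty}^s\mu_0^q\,\omega\,dt\le CK^q+CU_0^q(2+s/2)^{-\al}\le C .
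\]
This proves \eqref{s3}.

\medskip\noindent{\em Step 4. Density in a small cylinder.}
Let $\rho=\rho_n/3$ and $\tau'=\tau(M/2,\rho)$. Then $\tau'\le\frac1{12}$ and $B(x,3\rho)\subset B_{r_{n+1}}$. Put
\[
w(t,y)=\frac2M\,u(s+\tau't,\,x+\rho y).
\]
By \eqref{s2}, $w\le2bK$ on $(-3,0)\times B_3$. By \eqref{hist}, $w$ is a subsolution of \eqref{Leq} in the part of $(-2,0)\times B_3$ where $s+\tau't>0$. The source term is
\[
f(t,y)=\Big(\frac2M\Big)^q(\tau')^\al\int_{-\infty}^{s+\tau't-\tau'}v(t',x+\rho y)\,J(s+\tau't-t')\,dt' .
\]
For the times $t'>s-1$ we use \eqref{s2}. For $t'<s-1$ we have $J(s+\tau't-t')\le C\omega(t')$. Therefore
\[
0\le f(t,y)\le C+CM^{-q}\int_{-\infty}^sv(t',x+\rho y)\,\omega(t')\,dt' .
\]
In case (ii), \eqref{s3} gives $f\le C$. In case (i), \eqref{s1} and $b^q\ge2^N$ give
\[
\|f(t)\|_{L_1(B_3)}\le C+CM^{-q}\rho^{-N}\le C .
\]
If $s<2\tau'$, then $U_0\le1$ as in Step 2. In that event $w\le1$ for $s+\tau't\le0$, and Remark \ref{cross} applies.

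Now $w^*(0,0)>2$. By Lemma \ref{dg}(b), the set $\{w>1\}$ must occupy a proportion at least $\sigma^*$ of $(-2,0)\times B_3$, where $\sigma^*$ depends only on the data. Note that $\tau(M/2,\rho_n)=3^{p/\al}\tau'\ge2\tau'$. Hence $u$ is $\sigma_1$-dense at level $M/2$ in $(a,B(x,\rho_n))$, where
\[
a=(s-2\tau')_+,\qquad\sigma_1=2\cdot3^{-p/\al}\sigma^* .
\]

\medskip\noindent{\em Step 5. Conclusion.}
We apply Remark \ref{double} $n+2$ times, first with the density $\sigma_1$ and afterwards with $\sigma_0$. We find that $u$ is $\sigma_0$-dense in $(a,B(x,1))$ at a level
\[
\mu\ge\eta\,(2\Theta(\sigma_1))^{-\gamma}\,b^{-n-1}\frac M2=\frac{\eta\,(2\Theta(\sigma_1))^{-\gamma}}{2b}\,M_* .
\]
We fix $M_*\ge2$ such that the last expression is at least $1$. Then all time intervals used in this iteration lie in $(a,a+1)\subset(0,T)$, and all balls lie in $B_5$.

Theorem \ref{expansion} now gives $u\ge\eta(t-a)^{-\gamma}$ on $B(x,2)\supset B_1$ for $t>a+\Theta(\sigma_0)$. Since $s-1\le a\le s$, this implies $\cE(s,1)$, a contradiction. Theorem \ref{main} is proved.\qed

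\section{Optimality of the assumptions}

We first construct the solutions that will be used. The inequality for norms behind part (b) is of the type introduced in \cite{VZ}.

\begin{lemma}\label{exist}
Let $\Omega$ be a ball, and let $0\le u_0\in\mathring W^1_p(\Omega)\cap L_\infty(\Omega)$ with $\Delta_pu_0\in L_1(\Omega)$. Let $f=f_1(t)f_2(x)$, where $f_1(t)=(t(1-t))_+$ and $0\le f_2\in L_\infty(\Omega)$. Then
\[
\partial_t^\al(u^q-u_0^q)=\Delta_pu+f
\]
has a nonnegative weak solution in $(0,\infty)\times\Omega$. For every $T$ it is bounded on $(0,T)\times\Omega$ and belongs to $L_p((0,T);\mathring W^1_p(\Omega))$. It has the following properties.
\begin{itemize}
\item[\rm(a)] If $f_2=0$, then $\|u^q(t)\|_1\le\|u_0^q\|_1$ for a.a.\ $t$.
\item[\rm(b)] If $u_0=0$, then $\int_0^\infty\|u(t)\|_{q+1}^{p-1}\,dt<\infty$.
\item[\rm(c)] If $u_0=0$, $N=1$ and $\|f_2\|_1=1$, then $u$ is continuous, $u(0)=0$, and $|u_x|\le C(T,\Omega)$ on $(0,T)\times\Omega$.
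\end{itemize}
\end{lemma}

\begin{proof}
For $\ve\in(0,1)$ we solve $\cD_\ve v=\Delta_pu+f$ for $t>0$, with $u=u_0$ for $t\le0$. At each time this is the elliptic problem
\[
g_{1-\al}(\ve)u^q-\Delta_pu=\int_\ve^\infty v(t-\xi)J(\xi)\,d\xi+f(t),\qquad u\in\mathring W^1_p(\Omega),
\]
whose right-hand side involves only times before $t-\ve$. It can thus be solved step by step, and the solution is nonnegative. The equation also holds for $t\le0$ if $f$ is replaced by $\tilde f=f-\one_{\{t\le0\}}\Delta_pu_0$.

The maximum principle and the $L_1$-contraction property of the elliptic problem give
\[
\cD_\ve\|v\|_s\le\|f\|_s\quad(s=1,\infty),\qquad\cD_\ve\|v(\cdot+\xi)-v\|_1\le\|\tilde f(\cdot+\xi)-\tilde f\|_1 ,
\]
where the norms are taken in $x$. We use the following elementary fact. Let $e\ge0$ be bounded and vanish for $t\le t'$, and let $\cD_\ve e\le F$ on $I=(t',t'+T)$, $T\ge1$. Taking the supremum, or integrating, we see that
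\begin{equation}\label{scalar}
g_{1-\al}(T)\|e\|_{L_s(I)}\le\|F\|_{L_s(I)},\qquad s=1,\infty .
\end{equation}
Applied to $e=(\|v\|_s-\|u_0^q\|_s)_+$, this gives a uniform bound for $u$ on $(0,T)\times\Omega$, and also (a). Applied to the time increments, it gives
\[
\|v(\cdot+\xi)-v\|_{L_1((-\infty,T)\times\Omega)}\le C_T\,\xi,\qquad0<\xi\le1 .
\]
Hence $\cD_\ve v$ is bounded in $L_1((0,T)\times\Omega)$. Testing with $u$, we see that $Du$ is bounded in $L_p((0,T)\times\Omega)$.

A subsequence of the approximate solutions therefore converges almost everywhere. Their $p$-Laplacians are bounded in $L_1$. Testing with truncations of the difference from the limit, as in \cite{BM}, shows that the gradients converge almost everywhere along a further subsequence. Since $\cD_\ve v=\partial_t(k_\ve*(v-u_0^q))$ with $k_\ve=\min\{g_{1-\al},g_{1-\al}(\ve)\}$, we can pass to the limit in the weak formulation.

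For (b), put $y=\|u\|_{q+1}^q=\|v\|_{(q+1)/q}$ and test with $u/\|u\|_{q+1}$. We use H\"older's inequality, and Poincar\'e's inequality with $q+1<p$, to obtain
\[
\cD_\ve y+c\|u\|_{q+1}^{p-1}\le\|f_2\|_{(q+1)/q}\,f_1,
\]
with $c$ depending on $\Omega$. This is trivially true at times when $u(t)=0$. Since $\int_0^T\cD_\ve y\,dt\ge0$, (b) follows by Fatou's lemma.

In (c), the function $\tilde f=f$ is Lipschitz in time with values in $L_1$. So \eqref{scalar} with $s=\infty$ shows that $v$ is Lipschitz on $(-\infty,T]$ with values in $L_1(\Omega)$, and hence $\|\cD_\ve v(t)\|_1\le C_T$. The flux $|u_x|^{p-2}u_x$ thus has variation at most $C_T+1$, and it vanishes somewhere by Rolle's theorem. This bounds $u_x$. Together with the continuity in $L_1$, this bound gives continuity in $(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) A solution in one dimension is a solution in every dimension, so let $N=1$. Let $u$ be given by Lemma \ref{exist}, with $\Omega=(-1,1)$, $u_0=0$ and $f_2=\delta^{-1}\one_{(0,\delta)}$.

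Suppose that $u$ vanished for all $x\notin[0,\delta]$. Testing with a function equal to one near $[0,\delta]$ would give $\int v(1,x)\,dx=(g_\al*f_1)(1)>0$. On the other hand, part (c) of the lemma would give $\int v(1,x)\,dx\le C\delta^{1+q}$. So for small $\delta$ there is a point $(t_1,x_0)$ with $x_0\notin[0,\delta]$ and $u(t_1,x_0)>0$.

Choose $r$ such that $B(x_0,5r)\subset\Omega\setminus[0,\delta]$. In this ball $u$ solves \eqref{eq} with $u_0=0$, and so does every delayed copy $u(\cdot-t',\cdot)$, $t'>0$. By continuity, every small $\lambda>0$ equals $u(t_\lambda,x_0)$ for some $t_\lambda\le t_1$. We may assume that $\tau_0=\theta\tau(\lambda,r)\ge t_1$.

Suppose that \eqref{harnack} were true for the copy delayed by $\tau_0$, at the time $t_\lambda+\tau_0$, for all small $\lambda$. Then $u\ge\lambda/C$ on $(t_\lambda+\tau_0,t_\lambda+2\tau_0)\times B(x_0,r)$. With constants independent of $\lambda$, this gives
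\[
\int_{\tau_0}^{3\tau_0}\|u(t)\|_{q+1}^{p-1}\,dt\ge c\lambda^{p-1}\tau_0=c'\tau_0^{\,1-\al m/(m-1)}.
\]
The exponent is nonnegative precisely when $m\ge1/(1-\al)$. Since $\tau_0\to\infty$ as $\lambda\to0$, this contradicts Lemma \ref{exist}(b).

\medskip
(b) Let $\Omega=B_7$ and $f=0$. Let $u_n$ be the solution from Lemma \ref{exist} with initial datum $u_{0,n}=c_n(1-|nx|^{p'})_+^2$, where $c_n$ is chosen such that $\int u_{0,n}^q\,dx=1$. Note that $\Delta_pu_{0,n}\in L_1$. We claim that the sequence $(u_n)$ is unbounded in $L_\infty((2,4)\times B_2)$.

Suppose that $u_n\le\bar K$ on this set for all $n$. We apply Lemma \ref{energy} to the supersolution $u_n/\bar K$, with $k=2$, and use $H\ge0$ in \eqref{hist}. This bounds $Du_n$ in $L_p((3,4)\times B_1)$, uniformly in $n$.

Fix $0\le\zeta\in C_0^\infty((3,4))$, $\zeta\not\equiv0$. Let $0\le\varphi\in C_0^\infty(B_1)$ be equal to one near the origin. For large $n$, the weak formulation with $\phi=\zeta\varphi$ reads
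\[
\int\zeta\,g_{1-\al}\,dt=\int_0^4\!\!\int u_n^q\,\varphi\,\zeta^\sharp\,dx\,dt+\iint\zeta\,|Du_n|^{p-2}(Du_n|D\varphi)\,dx\,dt,
\]
where $\zeta^\sharp(t)=\int_0^\infty(\zeta(t)-\zeta(t+\xi))J(\xi)\,d\xi$. The function $\zeta^\sharp$ is bounded, and it is nonpositive outside $(3,4)$. Hence
\[
1\le C\big(\|\varphi\|_1+\|D\varphi\|_p\big),
\]
with $C$ independent of $\varphi$. This is impossible, because a point has zero $p$-capacity if $p\le N$. The claim follows.

Along a subsequence there are thus points $(t_n,x_n)\in(2,4)\times B_2$ with $\lambda_n=u_n^*(t_n,x_n)\to\infty$. For $r=1$, the corresponding waiting times $\theta\tau(\lambda_n)$ tend to zero, and $B(x_n,5)\subset\Omega$. But Lemma \ref{exist}(a) gives
\[
\einf_{B(x_n,1)}u_n(t,\cdot)\le|B_1|^{-1/q}\quad\text{for a.a. }t>0 .
\]
So \eqref{harnack} fails for large $n$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACV} M. Allen, L. Caffarelli, A. Vasseur, A parabolic problem with a fractional time derivative, Arch. Ration. Mech. Anal. 221 (2016), 603--630.
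\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{DB88} E. DiBenedetto, Intrinsic Harnack type inequalities for solutions of certain degenerate parabolic equations, Arch. Ration. Mech. Anal. 100 (1988), 129--147.
\bibitem{DB93} E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.
\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri, Harnack estimates for quasi-linear degenerate parabolic differential equations, Acta Math. 200 (2008), 181--209.
\bibitem{DKSZ} D. Dier, J. Kemppainen, J. Siljander, R. Zacher, On the parabolic Harnack inequality for non-local diffusion equations, Math. Z. 295 (2020), 1751--1769.
\bibitem{FS} S. Fornaro, M. Sosio, Intrinsic Harnack estimates for some doubly nonlinear degenerate parabolic equations, Adv. Differential Equations 13 (2008), 139--168.
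\bibitem{KK} M. Kametaka, T. Kawakami, Existence and uniqueness of $L^1$-solutions to time-fractional nonlinear diffusion equations, arXiv:2601.15618.
\bibitem{KW} M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, Duke Math. J. 173 (2024), 3413--3451.
\bibitem{KRZ} A. Kubica, K. Ryszewska, R. Zacher, H\"older regularity for nonlocal in time subdiffusion equations with general kernel, arXiv preprint, 2024.
\bibitem{Ku} T. Kuusi, Harnack estimates for weak supersolutions to nonlinear degenerate parabolic equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 673--716.
\bibitem{Pr} H. Prasad, Harnack inequality for parabolic fractional $p$-Laplace equations, arXiv:2609.15694.
\bibitem{RZ} K. Ryszewska, R. Zacher, On the Harnack inequality for time-fractional and more general non-local in time subdiffusion equations, arXiv preprint, October 2025.
\bibitem{SKM} S. G. Samko, A. A. Kilbas, O. I. Marichev, Fractional Integrals and Derivatives, Gordon and Breach, 1993.
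\bibitem{VZ} V. Vergara, R. Zacher, Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods, SIAM J. Math. Anal. 47 (2015), 210--239.
\bibitem{WWZ} P. Wittbold, P. Wolejko, R. Zacher, Bounded weak solutions of time-fractional porous medium type and more general nonlinear and degenerate evolutionary integro-differential equations, J. Math. Anal. Appl. 499 (2021), 125007.
\bibitem{Z1} R. Zacher, A weak Harnack inequality for fractional evolution equations with discontinuous coefficients, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 903--940.
\bibitem{Z2} R. Zacher, A De Giorgi--Nash type theorem for time fractional diffusion equations, Math. Ann. 356 (2013), 99--146.
\end{thebibliography}
\end{document}
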